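\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\pC}{\mathsf{C}}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\pH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Pseudoidentities of concatenation hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Finite Basis Problem for the levels of the dot-depth, Straubing--Th\'erien, and group hierarchies of regular languages: the pseudovariety corresponding to a level is finitely based if and only if the level is at most $1$. More generally, if a variety of languages is not closed under marked concatenation, then no level from $3/2$ on of the hierarchy built over it can be defined by pseudoidentities in a bounded number of variables. The same is true of every pseudovariety of bounded dot-depth that contains the $6$-element Brandt monoid.
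\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The background needed for this paper consists of varieties of regular languages, pseudovarieties, and profinite words; see \cite{Alm94,PW97}. The version of these notions for ordered monoids is recalled in Sect.~\ref{sec:prelim}.

Let $\cC$ be a class of regular languages. A \emph{marked product} over $\cC$ is a language $L_0a_1L_1\cdots a_rL_r$ where $r\ge0$, the $a_i$ are letters, and the $L_i$ lie in $\cC$. The \emph{concatenation hierarchy} over $\cC$ is the chain
\[
\cC=\cC_0\subseteq\cC_{1/2}\subseteq\cC_1\subseteq\cC_{3/2}\subseteq\cdots
\]
in which, for each integer $m\ge0$, the level $\cC_{m+1/2}$ consists of the finite unions of marked products over $\cC_m$, and $\cC_{m+1}$ is the Boolean closure of $\cC_{m+1/2}$. If $\cC$ is a Boolean algebra closed under marked products, all levels coincide and we say that the hierarchy \emph{degenerates}.

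Three examples have been studied for decades. The \emph{dot-depth hierarchy} \cite{CB71} starts from the languages $\varnothing$, $\{\eps\}$, $A^+$, $A^*$, where $\eps$ is the empty word. The \emph{Straubing--Th\'erien hierarchy} starts from $\varnothing$ and $A^*$. The \emph{group hierarchy} \cite{MP85} starts from the languages recognized by finite groups. The first two classify star-free languages by the number of quantifier alternations in a first-order definition; see \cite{PZ19a} for a survey.

Each level corresponds to a pseudovariety of ordered monoids (of ordered semigroups, in the dot-depth case), and the order is irrelevant at integer levels. Thus, each level can be defined by pseudoidentities. Up to level $1$, finitely many suffice in all three hierarchies, by theorems of Simon \cite{Sim75}, Knast \cite{Kna83}, Pin and Weil \cite{PW97}, and by the characterization of level $1$ of the group hierarchy in terms of block-groups \cite{Pin95b}. We show that there are no further cases.

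\begin{theorem}
\label{thm:classical}
A level $\ell$ of the dot-depth hierarchy, the Straubing--Th\'erien hierarchy, or the group hierarchy admits a finite basis of pseudoidentities if and only if $\ell\le1$.
\end{theorem}

Equational descriptions of the higher levels have been sought since the 1980s. Straubing \cite{Str88} proposed a condition for level $2$ and proved it correct for two-letter alphabets; for further conjectures and counterexamples see \cite{PW01,AK10}, and for the case of inverse monoids see \cite{Weil93,Cow93}. Pin and Weil \cite{PW97} found an infinite basis for each half level. Place and Zeitoun \cite{PZ19b,PZ24} characterized the integer levels and deduced that levels $2$ and $3$ of the first two hierarchies are decidable; see also \cite{BPol26}. Their equations are imposed only on tuples from certain auxiliary relations, so they do not form a finite basis. Finite basis questions were answered for the natural sublevels of level $1$ by Blanchet-Sadri \cite{BS94}, and for the levels of Krohn--Rhodes complexity by Rhodes and Steinberg \cite{RS05}. As far as we know, the question has not been answered before for any level $\ell>1$ in Theorem~\ref{thm:classical}.

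The negative part of Theorem~\ref{thm:classical} comes from two general results. A pseudovariety has \emph{infinite rank} if there is no $k$ such that it can be defined by pseudoidentities, even infinitely many, in at most $k$ variables each. Such a pseudovariety has no finite basis.

\begin{theorem}
\label{thm:general}
Let $\cC$ be any variety of languages whose concatenation hierarchy does not degenerate, and let $\pC_\ell$ be the pseudovariety corresponding to level $\ell$. Then every pseudovariety $\pX$ with $\pC_{3/2}\subseteq\pX\subseteq\pC_\ell$ for some $\ell$ has infinite rank. In particular, no level $\ell\ge3/2$ is finitely based.
\end{theorem}

For star-free languages, the lower bound $\pC_{3/2}$ can be replaced by a single monoid. A pseudovariety has \emph{bounded dot-depth} if all languages recognized by its members lie in one level of the dot-depth hierarchy. The standard order on the $6$-element Brandt monoid $B_2^1$ is specified in Sect.~\ref{sec:prelim}.

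\begin{theorem}
\label{thm:brandt}
Every pseudovariety of monoids or semigroups, ordered or not, that has bounded dot-depth and contains $B_2^1$ has infinite rank.
\end{theorem}

For the pseudovariety generated by a single unordered monoid, the absence of a finite basis in Theorem~\ref{thm:brandt} follows from Sapir's results \cite{Sap87,Sap88}. These rest on local finiteness and do not apply to the levels in question.

Our method comes from the work of Gusev and Volkov \cite{GV22,GV23} on semiring identities, which builds on a construction by Ka\v{d}ourek \cite{Kad03}. They form words by substituting, $h$ times over, disjoint copies of a word into a fixed pattern in many variables. Each substitution carries an identity one step further along a principal series of a block-group or a derived series of its subgroups. The identity fails in one of Ka\v{d}ourek's inverse semigroups, although the subalgebras of that semigroup with few generators lie in the variety of $B_2^1$. We keep this scheme, with the levels of a hierarchy in place of the series. Both the pattern and the test algebras have to be new, since every finite inverse monoid lies in level $1$ of the group hierarchy. Ka\v{d}ourek's semigroups do, however, handle the two lowest levels over certain groups.

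\begin{theorem}
\label{thm:solvable}
Let $\pH$ be a nontrivial pseudovariety of solvable groups of bounded derived length. In the concatenation hierarchy over the languages recognized by the groups in $\pH$, every level $\ell>0$ has infinite rank.
\end{theorem}

Sect.~\ref{sec:prelim} gathers known facts about hierarchies and $B_2^1$. In Sect.~\ref{sec:inequalities} we define the nested inequalities and the monoids that violate them. The main work is in Sect.~\ref{sec:local}, which deals with the submonoids of these monoids that have few generators. Theorems~\ref{thm:classical}--\ref{thm:brandt} are deduced in Sect.~\ref{sec:proofs}, and Theorem~\ref{thm:solvable} in Sect.~\ref{sec:solvable}.

\section{Preliminaries}
\label{sec:prelim}

All alphabets are finite. An \emph{ordered monoid} carries a partial order compatible with multiplication. A \emph{pseudovariety} of ordered monoids is a class of finite ordered monoids closed under finite direct products, submonoids, and images under order-preserving homomorphisms. We identify a pseudovariety of ordinary monoids with the class of its members equipped with all compatible orders. The same conventions apply to semigroups.

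A language $L\subseteq A^*$ is \emph{recognized} by an ordered monoid $M$ if it is the preimage of an upper set of $M$ under a homomorphism $A^*\to M$. The \emph{syntactic ordered monoid} of $L$ is the image of $A^*$ under the \emph{syntactic homomorphism} $\eta$, which is determined by the rule
\[
\eta(s)\le\eta(t)\iff (psq\in L\Rightarrow ptq\in L\ \text{ for all }p,q\in A^*).
\]

Unless stated otherwise, $\cC$ is a variety of languages, and a language \emph{has level} $\ell$ if it lies in $\cC_\ell$. Every $\cC_\ell$ is a positive variety, that is, it is closed under finite unions, finite intersections, quotients, and inverse homomorphisms \cite{Arf91,PW97}. Let $\pC_\ell$ be the pseudovariety generated by the syntactic ordered monoids of the languages in $\cC_\ell$. By Pin's form of Eilenberg's theorem \cite{Pin95a}, a language has level $\ell$ if and only if it is recognized by a member of $\pC_\ell$.

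The free profinite monoid $\widehat{A^*}$ contains $A^*$ as a dense submonoid. Homomorphisms from $A^*$ to finite monoids extend continuously to $\widehat{A^*}$, and we denote the extensions by the same symbols. If $L$ is regular with syntactic homomorphism $\eta$, then its closure $\overline L$ is the preimage of $\eta(L)$ in $\widehat{A^*}$. As usual, $x^\omega$ is the idempotent limit of powers of $x$.

By a \emph{pseudoidentity} we mean a formal equality $x=y$ or inequality $x\le y$ of profinite words, whose letters are treated as variables. Every pseudovariety is defined by pseudoidentities \cite{Rei82,PW96}. For an integer $m$, membership in $\pC_m$ does not depend on the order, so $\pC_m$ satisfies $x\le y$ only if it satisfies $x=y$. Also, every equality that holds in $\pC_{m+1/2}$ holds in $\pC_{m+1}$, because the latter is generated by the underlying monoids of the former.

Evaluating a pseudoidentity in $k$ variables involves only a $k$-generated submonoid. This gives the standard criterion below, which has an obvious analog for semigroups.

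\begin{lemma}
\label{lem:rank}
A pseudovariety $\pX$ has infinite rank if for every $k\ge1$ there is a finite ordered monoid outside $\pX$ all of whose $k$-generated submonoids lie in $\pX$.
\end{lemma}

The next lemma is the easy half of the theorem of Pin and Weil \cite{PW97}; the one after it is also known \cite{ABKK15,PZ19b}. Their short proofs are included.

\begin{lemma}
\label{lem:pw}
Let $m\ge0$ be an integer. If $\pC_m$ satisfies $x=y$, then $\pC_{m+1/2}$ satisfies $x^{\omega+1}\le x^\omega yx^\omega$.
\end{lemma}

\begin{proof}
It suffices to check the inequality in the syntactic ordered monoid $M$ of a marked product $L=L_0a_1L_1\cdots a_rL_r\subseteq A^*$ over $\cC_m$. Every evaluation of variables in $M$ factors through the syntactic homomorphism $\eta\colon A^*\to M$. So we may assume that $x,y\in\widehat{A^*}$ and evaluate by $\eta$.

Take a homomorphism $\theta$ from $A^*$ to a member of $\pC_m$ that recognizes all the $L_i$. Choose words $s$ and $t$ that have the same images as $x$ and $y$, respectively, under both $\eta$ and $\theta$. Then $\theta(s)=\theta(t)$. Let $e\ge1$ be such that all $e$-th powers in $M$ are idempotent.

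Suppose that $ps^{(r+2)e+1}q\in L$, and fix a factorization of this word according to the marked product. Among the $r+1$ copies of $s$ with numbers $ie+1$, $1\le i\le r+1$, one contains none of the $r$ marked letters. It lies inside a single factor of the factorization, and replacing it by $t$ keeps that factor in its language. Hence $ps^{ie}ts^{(r+2-i)e}q\in L$ for some such $i$. Since $\eta(s^{(r+2)e+1})=\eta(x^{\omega+1})$ and $\eta(s^{ie}ts^{(r+2-i)e})=\eta(x^\omega yx^\omega)$ for each of these $i$, the inequality follows.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $m\ge0$ be an integer. If $\pC_{m+1/2}$ satisfies $y\le x$, then $\pC_{m+3/2}$ satisfies $x^{\omega+1}\le x^\omega yx^\omega$.
\end{lemma}

\begin{proof}
Put $f:=x^{\omega+1}$ and $g:=x^\omega yx^\omega$. Since $\pC_m\subseteq\pC_{m+1/2}$, the equality $x=y$ holds in $\pC_m$. By Lemma~\ref{lem:pw}, $f\le g$ holds in $\pC_{m+1/2}$, and $g\le f$ holds there because $y\le x$ does. Hence $\pC_{m+1}$ satisfies $f=g$. Lemma~\ref{lem:pw} now shows that $\pC_{m+3/2}$ satisfies $f^{\omega+1}\le f^\omega gf^\omega$. As $f^\omega=x^\omega$, this inequality is $f\le g$.
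\end{proof}

Some languages have level $1$ whatever $\cC$ is. For $E\subseteq A$, the language $E^*$ is the complement of $\bigcup_{a\notin E}A^*aA^*$, so it has level $1$; in particular, so has $\{\eps\}$. Over the alphabet $\{d\}$, the languages $\{d\}$ and $ddd^*$ are Boolean combinations of $d^*dd^*$ and $d^*dd^*dd^*$, so they have level $1$ too. Finally, let $K\subseteq D^*$ have level $1$ and let $E\subseteq A$ be a copy of $D$. Then the copy of $K$ in $E^*$ has level $1$ as a language over $A$. Indeed, it equals $E^*\cap\pi^{-1}(K)$, where $\pi\colon A^*\to D^*$ renames the letters of $E$ and erases all others.

The \emph{Brandt monoid} $B_2^1$ consists of the $2\times2$ matrix units $e_{11},e_{12},e_{21},e_{22}$, the zero matrix, and the identity matrix. We put $s\le t$ if every zero entry of $s$ is also a zero entry of $t$. This is the reverse of the natural order of the inverse monoid $B_2^1$, and it is the additive order of the semiring on $B_2^1$ used in \cite{GV23}.

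For pairwise disjoint sets $P,Q,R,S\subseteq A$, let $K(P,Q,R,S)$ be the set of words that lie in
\[
(S\cup PR^*Q)^*
\]
after all letters outside $P\cup Q\cup R\cup S$ have been erased. We call such languages \emph{elementary}.

\begin{lemma}
\label{lem:elementary}
The complement of every elementary language is recognized by $B_2^1$, and $B_2^1\in\pC_{3/2}$ for every variety $\cC$.
\end{lemma}

\begin{proof}
Send the letters of $P,Q,R,S$ to $e_{12},e_{21},e_{22},e_{11}$, respectively, and the other letters to the identity matrix. A word lies outside $K(P,Q,R,S)$ exactly when its image has $0$ in position $(1,1)$. The matrices with this property form an upper set.

For $A=\{a,b\}$, the homomorphism $a\mapsto e_{12}$, $b\mapsto e_{21}$ is onto $B_2^1$, and any entry of a matrix can be moved to position $(1,1)$ by multiplying on both sides by matrix units. Hence $B_2^1$ is the syntactic ordered monoid of
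\[
A^*\setminus(ab)^*=bA^*\cup A^*a\cup A^*aaA^*\cup A^*bbA^*.
\]
This is a union of marked products of $A^*$ and $\{\eps\}$, so it has level $3/2$.
\end{proof}

\section{Inequalities holding in concatenation hierarchies}
\label{sec:inequalities}

A \emph{seed} is a pair $(U,V)$ of disjoint languages of level $1$ over some alphabet $D$. It is \emph{inseparable} if there are $x\in\overline U$ and $y\in\overline V$ such that $\pC_0$ satisfies $x=y$. The \emph{Brandt seed} is $(\{\eps\},\{d\})$ over $D=\{d\}$. It is inseparable in the Straubing--Th\'erien hierarchy, where $\pC_0$ is trivial.

\begin{lemma}
\label{lem:seed}
If the hierarchy over $\cC$ does not degenerate, it has an inseparable seed.
\end{lemma}

\begin{proof}
Take a language $V\subseteq D^*$ in $\cC_{1/2}\setminus\cC_0$ and put $U:=D^*\setminus V$. Both have level $1$. The syntactic monoid of $V$ violates some equality valid in $\pC_0$. Substituting words over $D$ for its variables, we obtain an equality $x'=y'$ valid in $\pC_0$ whose sides lie in $\widehat{D^*}$ and have different syntactic images. Then for some words $p,q$, exactly one of $px'q$ and $py'q$ lies in $\overline V$, and the other lies in $\overline U$.
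\end{proof}

Fix a seed $(U,V)$ and integers $n\ge4$, $h\ge1$. Consider the rooted tree with root $o$ in which all leaves have depth $h$ and every inner node $\alpha$ has $n$ children $\alpha.1,\dots,\alpha.n$. The \emph{height} of a node is its distance to the leaves below it. Let the alphabet $A$ consist of two letters $a_\alpha,b_\alpha$ for each node $\alpha$ and a copy $D_\alpha$ of $D$ for each leaf $\alpha$, all these letters being distinct. Let $A_\alpha$ be the set of letters indexed by $\alpha$ or its descendants.

For a leaf $\alpha$, a superscript $[\alpha]$ indicates the copy over $D_\alpha$ of a language or a profinite word over $D$. We put
\begin{equation}
\label{eq:leaf}
U_\alpha:=a_\alpha U^{[\alpha]}b_\alpha,\qquad V_\alpha:=a_\alpha V^{[\alpha]}b_\alpha.
\end{equation}
For an inner node $\alpha$, we put
\begin{equation}
\label{eq:inner}
\begin{aligned}
W_\alpha&:=V_{\alpha.1}V_{\alpha.2}\cdots V_{\alpha.n},\qquad& U_\alpha&:=a_\alpha W_\alpha^*\,b_\alpha,\\
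Y_\alpha&:=U_{\alpha.1}U_{\alpha.2}\cdots U_{\alpha.n},& V_\alpha&:=a_\alpha W_\alpha^*\,Y_\alpha W_\alpha^*\,b_\alpha.
\end{aligned}
\end{equation}
Let $L:=V_o^*$, and let $\eta\colon A^*\to M_n^{(h)}$ be the syntactic homomorphism of the regular language $A^*\setminus L$ onto its syntactic ordered monoid. Thus,
\begin{equation}
\label{eq:order}
\eta(s)\le\eta(t)\iff(ptq\in L\Rightarrow psq\in L\ \text{ for all }p,q\in A^*).
\end{equation}

An \emph{$\alpha$-block} is a word in $a_\alpha(A_\alpha\setminus\{a_\alpha,b_\alpha\})^*b_\alpha$. All words in $U_\alpha\cup V_\alpha$ are $\alpha$-blocks. An occurrence of an $\alpha$-block in a word is determined by its first position, and two distinct occurrences of $\alpha$-blocks do not overlap.

\begin{lemma}
\label{lem:disjoint}
We have $U_\alpha\cap V_\alpha=\varnothing$ for every node $\alpha$, and $U_o\cap L=\varnothing$.
\end{lemma}

\begin{proof}
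For leaves, the first claim holds since $U\cap V=\varnothing$. Let $\alpha$ be an inner node. All $\alpha.1$-blocks in a word from $U_\alpha$ belong to $V_{\alpha.1}$, while each word from $V_\alpha$ contains an $\alpha.1$-block from $U_{\alpha.1}$. So the first claim follows by induction on height. A word in $U_o$ contains $a_o$ exactly once, so it could lie in $L$ only by lying in $V_o$.
\end{proof}

\begin{proposition}
\label{prop:high}
If the seed is inseparable, then $M_n^{(h)}\notin\pC_{h-1/2}$.
\end{proposition}

\begin{proof}
Let $x\in\overline U$ and $y\in\overline V$ be such that $\pC_0$ satisfies $x=y$. For a leaf $\alpha$, put $\mathbf u_\alpha:=a_\alpha x^{[\alpha]}b_\alpha$ and $\mathbf v_\alpha:=a_\alpha y^{[\alpha]}b_\alpha$. For an inner node $\alpha$, put
\[
\begin{aligned}
\mathbf w_\alpha&:=\mathbf v_{\alpha.1}\cdots\mathbf v_{\alpha.n},\qquad&\mathbf u_\alpha&:=a_\alpha\mathbf w_\alpha^{\omega+1}b_\alpha,\\
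\mathbf y_\alpha&:=\mathbf u_{\alpha.1}\cdots\mathbf u_{\alpha.n},&\mathbf v_\alpha&:=a_\alpha\mathbf w_\alpha^{\omega}\mathbf y_\alpha\mathbf w_\alpha^{\omega}b_\alpha.
\end{aligned}
\]
By induction and continuity of multiplication, $\mathbf u_\alpha\in\overline{U_\alpha}$ and $\mathbf v_\alpha\in\overline{V_\alpha}$.

We claim that $\pC_{r-1/2}$ satisfies $\mathbf u_\alpha\le\mathbf v_\alpha$ whenever $\alpha$ has height $r\ge1$. If $r=1$, then $\pC_0$ satisfies $\mathbf w_\alpha=\mathbf y_\alpha$, and Lemma~\ref{lem:pw} applies. If $r>1$, multiplying the inequalities for the children of $\alpha$ shows that $\pC_{r-3/2}$ satisfies $\mathbf y_\alpha\le\mathbf w_\alpha$, and Lemma~\ref{lem:step} applies.

Thus, $\pC_{h-1/2}$ satisfies $\mathbf u_o\le\mathbf v_o$. Choose words $s\in U_o$ and $t\in V_o$ with $\eta(s)=\eta(\mathbf u_o)$ and $\eta(t)=\eta(\mathbf v_o)$. Then $t\in L$, while $s\notin L$ by Lemma~\ref{lem:disjoint}. By \eqref{eq:order}, the inequality fails in $M_n^{(h)}$.
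\end{proof}

\section{Submonoids of the monoids $M_n^{(h)}$}
\label{sec:local}

The language $L$ has a high level because it is hard to tell the factors from $Y_\alpha$ from those from $W_\alpha$. We show that the difficulty disappears once each factor from $Y_\alpha$ carries a marker. There are $n-1$ equally good places for the marker. Given only a few words, one of these places allows us to mark the words once and for all, regardless of how they are multiplied afterwards.

A \emph{selector} is a map $j$ from the set of inner nodes to $\{1,\dots,n-1\}$. Add a new letter $z_\alpha$, called a \emph{marker}, for each inner node $\alpha$. Denote the enlarged alphabet by $\wt A$, and the set of its letters indexed by $\alpha$ or its descendants by $\wt A_\alpha$. Over $\wt A$, an $\alpha$-block is defined as before, with $\wt A_\alpha$ in place of $A_\alpha$.

Given a selector $j$, define $\wt U_\alpha,\wt V_\alpha,\wt W_\alpha,\wt Y_\alpha$ by the rules \eqref{eq:leaf} and \eqref{eq:inner}, with the single change
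\[
\wt Y_\alpha:=\wt U_{\alpha.1}\cdots\wt U_{\alpha.j(\alpha)}\;z_\alpha\;\wt U_{\alpha.(j(\alpha)+1)}\cdots\wt U_{\alpha.n}.
\]
Put $L_j:=\wt V_o^{\,*}$. Erasing the markers maps $L_j$ onto $L$. For an inner node $\alpha$, the letter $z_\alpha$ does not occur in the words of $\wt W_\alpha$ and $\wt U_\alpha$, and it occurs exactly once in each word of $\wt Y_\alpha$ and $\wt V_\alpha$.

An \emph{$\alpha$-round} is a word
\begin{equation}
\label{eq:round}
B_1\cdots B_{j(\alpha)}\;z_\alpha^t\;B_{j(\alpha)+1}\cdots B_n
\end{equation}
where $t\ge0$ and each $B_i$ is an $\alpha.i$-block. The round is \emph{correct} if it lies in $\wt W_\alpha\cup\wt Y_\alpha$.

\begin{lemma}
\label{lem:conditions}
A word $w\in\wt A^*$ lies in $L_j$ if and only if it satisfies the following conditions.
\begin{enumerate}
\item[(a)] For every node $\alpha$,
\[
w\in K\bigl(\{a_\alpha\},\{b_\alpha\},\wt A_\alpha\setminus\{a_\alpha,b_\alpha\},\wt A\setminus\wt A_\alpha\bigr).
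\]
\item[(b)] For every inner node $\alpha$ and $1\le i<n$, we have $w\in K(\{b_{\alpha.i}\},\{a_{\alpha.(i+1)}\},R,S)$. Here $R=\{z_\alpha\}$ if $i=j(\alpha)$ and $R=\varnothing$ otherwise, and $S$ consists of all remaining letters of $\wt A$.
\item[(c)] For every node $\alpha$ of height at least $2$ and $1\le i\le n$,
\[
w\in K(\{a_{\alpha.1}\},\{z_\alpha,z_{\alpha.i}\},\varnothing,\varnothing).
\]
\item[(d)] For every node $\alpha$ of height $1$, all $\alpha$-rounds occurring in $w$ are correct.
\item[(e)] $w\in K(\{a_o\},\{z_o\},\varnothing,\varnothing)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The `only if' part. Let $w\in L_j$. Letters of $\wt A_\alpha$ occur in $w$ only within factors from $\wt U_\alpha\cup\wt V_\alpha$. These factors are $\alpha$-blocks, which gives (a). For an inner node $\alpha$, the letters of $\wt A_\alpha\setminus\{a_\alpha,b_\alpha\}$ occur only within correct $\alpha$-rounds. This gives (b). It also gives (d), since an $\alpha$-round extends from an occurrence of $a_{\alpha.1}$ to the next occurrence of $b_{\alpha.n}$. If $\alpha$ has height at least $2$, a correct $\alpha$-round begins with its only occurrence of $a_{\alpha.1}$ and contains exactly one occurrence of a letter from $\{z_\alpha,z_{\alpha.i}\}$. This gives (c). Finally, (e) holds because each word of $\wt V_o$ contains $z_o$ exactly once.

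The `if' part. By (a), each occurrence of a letter from $\wt A_\alpha$ in $w$ lies in an $\alpha$-block. In particular, $w$ is a product of $o$-blocks.

Let $\alpha$ be an inner node and $a_\alpha r\,b_\alpha$ an $\alpha$-block in $w$. Each letter of $r$ other than $z_\alpha$ lies in an $\alpha.i$-block for some $i$. That block contains neither $a_\alpha$ nor $b_\alpha$, so it lies inside $r$. Hence $r$ is a product of $\alpha.i$-blocks, for various $i$, and letters $z_\alpha$. By (b), for $i<n$, each $\alpha.i$-block is followed by an $\alpha.(i+1)$-block, and each $\alpha.(i+1)$-block is preceded by an $\alpha.i$-block. Nothing stands between the two blocks, except for a power of $z_\alpha$ when $i=j(\alpha)$, and $z_\alpha$ occurs nowhere else. Therefore, $r$ is a product of $\alpha$-rounds. This has the following consequence.
\begin{itemize}
\item[$(*)$] If all $\alpha$-rounds in $w$ are correct, then an $\alpha$-block of $w$ lies in $\wt U_\alpha$ when it does not contain $z_\alpha$, and it lies in $\wt V_\alpha$ when it contains $z_\alpha$ exactly once.
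\end{itemize}

We prove by induction on the height of $\alpha$ that all $\alpha$-rounds in $w$ are correct. For height $1$, this is (d). Let the height be at least $2$, and consider an $\alpha$-round \eqref{eq:round} in $w$. The letters $a_{\alpha.1}$, $z_\alpha$, $z_{\alpha.i}$ occur in $w$ only within $\alpha$-rounds, and each round begins with its only occurrence of $a_{\alpha.1}$. So (c) says that
\[
t+(\text{the number of occurrences of }z_{\alpha.i}\text{ in }B_i)=1\qquad\text{for }i=1,\dots,n.
\]
If $t=0$, then $(*)$ for the children of $\alpha$ gives $B_i\in\wt V_{\alpha.i}$ for all $i$, and the round lies in $\wt W_\alpha$. If $t=1$, then $(*)$ gives $B_i\in\wt U_{\alpha.i}$ for all $i$, and the round lies in $\wt Y_\alpha$.

By (e), each $o$-block of $w$ contains $z_o$ exactly once. By $(*)$, all these blocks lie in $\wt V_o$, whence $w\in L_j$.
\end{proof}

\begin{lemma}
\label{lem:low}
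The language $\wt A^*\setminus L_j$ has level $3/2$. For the Brandt seed, it is recognized by a finite direct power of $B_2^1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:elementary}, the set of words that violate one of (a), (b), (c), (e) is a finite union of languages recognized by $B_2^1$, and it has level $3/2$.

Let $\alpha$ have height $1$. The set of incorrect $\alpha$-rounds is a finite union of languages
\[
(a_{\alpha.1}K_1b_{\alpha.1})\cdots(a_{\alpha.j(\alpha)}K_{j(\alpha)}b_{\alpha.j(\alpha)})\;Z\;(a_{\alpha.(j(\alpha)+1)}K_{j(\alpha)+1}b_{\alpha.(j(\alpha)+1)})\cdots(a_{\alpha.n}K_nb_{\alpha.n}),
\]
where $K_i$ is the copy over $D_{\alpha.i}$ of one of $U$, $V$, $D^*\setminus(U\cup V)$, and $Z$ is one of $\{\eps\}$, $\{z_\alpha\}$, $z_\alpha z_\alpha z_\alpha^*$. As observed in Sect.~\ref{sec:prelim}, $Z$, $\{\eps\}$, and all $K_i$ have level $1$ over $\wt A$. Multiplying such a language by $\wt A^*$ on both sides therefore gives a marked product over $\cC_1$. Hence the words that violate (d) form a language of level $3/2$. This proves the first claim.

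For the Brandt seed and a leaf $\beta$, write $z_\beta$ for the only letter of $D_\beta$. A $\beta$-block is then a word $a_\beta z_\beta^tb_\beta$. It lies in $\wt U_\beta$ if and only if $t=0$, and in $\wt V_\beta$ if and only if $t=1$. So the conclusion of $(*)$ holds for leaves as well, and the proof of Lemma~\ref{lem:conditions} remains valid when (d) is replaced by condition (c) for the nodes of height $1$. Thus, $L_j$ is a finite intersection of elementary languages, and Lemma~\ref{lem:elementary} gives the second claim.
\end{proof}

Next we describe how to insert the markers. For $s\in A^*$, let $\mu_j(s)$ be the word obtained from $s$ by inserting $z_\alpha$ immediately after each occurrence of a factor from $U_{\alpha.j(\alpha)}$, for all inner nodes $\alpha$ at once. Such a factor ends with $b_{\alpha.j(\alpha)}$, so at most one marker is inserted at each position. We say that $j$ \emph{fits} a word $s$ if $s$ is empty or its first letter lies in none of the sets $A_{\alpha.j(\alpha)}$.

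\begin{lemma}
\label{lem:marking}
\begin{enumerate}
\item[(i)] For any $n-2$ words over $A$, some selector fits all of them.
\item[(ii)] If $j$ fits $t$, then $\mu_j(st)=\mu_j(s)\mu_j(t)$ for all $s\in A^*$.
\item[(iii)] If $w\in L$, then $\mu_j(w)\in L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each inner node $\alpha$, the $n-1$ sets $A_{\alpha.1},\dots,A_{\alpha.(n-1)}$ are pairwise disjoint. One of them contains the first letter of none of the given words, and we let $j(\alpha)$ be its number.

(ii) An occurrence in $st$ of a word from $U_{\alpha.j(\alpha)}$ that meets both $s$ and $t$ would contain the first letter of $t$. This is impossible, since $U_{\alpha.j(\alpha)}\subseteq A_{\alpha.j(\alpha)}^*$.

(iii) Fix a decomposition of $w$ according to \eqref{eq:leaf} and \eqref{eq:inner}, and let $\beta:=\alpha.j(\alpha)$. Each $\beta$-block in $w$ is the $j(\alpha)$-th factor of a word that the decomposition takes from $Y_\alpha$ or from $W_\alpha$. In the first case the block lies in $U_\beta$. In the second it lies in $V_\beta$, and hence not in $U_\beta$, by Lemma~\ref{lem:disjoint}. So $z_\alpha$ is inserted exactly at the places prescribed by the definition of $\wt Y_\alpha$.
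\end{proof}

We can now prove the result that plays the part of Ka\v{d}ourek's theorem on subsemigroups with few generators.

\begin{proposition}
\label{prop:local}
Every submonoid of $M_n^{(h)}$ generated by at most $n-3$ elements lies in $\pC_{3/2}$. For the Brandt seed, it lies in the pseudovariety of ordered monoids generated by $B_2^1$.
\end{proposition}

\begin{proof}
For each selector $j$, let $\eta_j\colon\wt A^*\to N_j$ be the syntactic homomorphism of $\wt A^*\setminus L_j$. By Lemma~\ref{lem:low}, the ordered monoid $N_j$ lies in the pseudovariety named in the statement.

Let $N$ be the submonoid of $M_n^{(h)}$ generated by $\eta(s_1),\dots,\eta(s_k)$, where $k\le n-3$ and $s_i\in A^*$. Let $J$ be the finite set of selectors that fit all of $s_1,\dots,s_k$. For $X:=\{x_1,\dots,x_k\}$, define homomorphisms
\[
\varphi\colon X^*\to A^*,\quad x_i\mapsto s_i,\qquad\text{and}\qquad\varphi_j\colon X^*\to\wt A^*,\quad x_i\mapsto\mu_j(s_i)\qquad(j\in J).
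\]
We claim that for all $\sigma,\tau\in X^*$,
\begin{equation}
\label{eq:division}
\eta_j\varphi_j(\sigma)\le\eta_j\varphi_j(\tau)\ \text{ for all }j\in J\quad\Longrightarrow\quad\eta\varphi(\sigma)\le\eta\varphi(\tau).
\end{equation}

Assume the left-hand side, and let $p,q\in A^*$ be such that $p\varphi(\tau)q\in L$. By Lemma~\ref{lem:marking}(i), some selector $j$ fits the $k+1\le n-2$ words $s_1,\dots,s_k,q$. In particular, $j\in J$. Parts (ii) and (iii) of that lemma give
\[
\mu_j(p)\,\varphi_j(\tau)\,\mu_j(q)=\mu_j\bigl(p\varphi(\tau)q\bigr)\in L_j.
\]
Since $\eta_j\varphi_j(\sigma)\le\eta_j\varphi_j(\tau)$, it follows that $\mu_j(p)\,\varphi_j(\sigma)\,\mu_j(q)\in L_j$. Erasing the markers, we get $p\varphi(\sigma)q\in L$. In view of \eqref{eq:order}, this proves \eqref{eq:division}.

By \eqref{eq:division}, the rule $(\eta_j\varphi_j(\sigma))_{j\in J}\mapsto\eta\varphi(\sigma)$ defines an order-preserving homomorphism from a submonoid of $\prod_{j\in J}N_j$ onto $N$. Hence $N$ lies in every pseudovariety that contains all the $N_j$.
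\end{proof}

\section{Proofs of Theorems~\ref{thm:classical}--\ref{thm:brandt}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\pC_{3/2}\subseteq\pX\subseteq\pC_\ell$. Take an inseparable seed, as provided by Lemma~\ref{lem:seed}, and an integer $h\ge\ell+1/2$. For each $k\ge1$, the monoid $M_{k+3}^{(h)}$ lies outside $\pX$ by Proposition~\ref{prop:high}. Its $k$-generated submonoids lie in $\pX$ by Proposition~\ref{prop:local}. Lemma~\ref{lem:rank} completes the proof.
\end{proof}

From here to the end of the section, $\cC_\ell$ and $\pC_\ell$ refer to the Straubing--Th\'erien hierarchy, and $\mathcal D_\ell$ is level $\ell$ of the dot-depth hierarchy. Since $\cC_0\subseteq\mathcal D_0\subseteq\cC_1$, we have
\begin{equation}
\label{eq:interleave}
\cC_\ell\subseteq\mathcal D_\ell\subseteq\cC_{\ell+1}\quad\text{for all }\ell.
\end{equation}
The pseudovariety of ordered semigroups attached to $\mathcal D_\ell$ is the one corresponding to those languages in $\mathcal D_\ell$ that do not contain $\eps$.

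\begin{proof}[Proof of Theorem~\ref{thm:brandt}]
By our conventions, it is enough to treat the ordered cases. First let $\pX$ be a pseudovariety of ordered monoids that has bounded dot-depth and contains $B_2^1$. By \eqref{eq:interleave}, $\pX\subseteq\pC_{h-1/2}$ for some $h\ge1$. Construct $M_{k+3}^{(h)}$ from the Brandt seed. By Propositions~\ref{prop:high} and~\ref{prop:local}, this monoid lies outside $\pX$, while its $k$-generated submonoids lie in $\pX$. So Lemma~\ref{lem:rank} applies.

Now let $\pX$ be a pseudovariety of ordered semigroups with the same two properties. The ordered monoids that lie in $\pX$ as ordered semigroups form a pseudovariety $\pX'$ containing $B_2^1$. A language recognized by a member of $\pX'$ is obtained from a language recognized by a member of $\pX$ by adding at most the word $\eps$. Hence $\pX'$ has bounded dot-depth. By the previous paragraph, for every $k$ there is a finite ordered monoid $M\notin\pX$ whose $k$-generated submonoids lie in $\pX$. Each $k$-generated subsemigroup of $M$ is contained in one of these submonoids, and so it lies in $\pX$ too. Thus, $\pX$ has infinite rank.
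\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
The `if' part is known. Levels $0$, $1/2$, and $1$ are defined, respectively, by the following pseudoidentities \cite{Sim75,Kna83,PW97,Pin95b}:
\begin{itemize}
\item in the Straubing--Th\'erien hierarchy, by $x=1$; by $1\le x$; and by $x^{\omega+1}=x^\omega$ together with $(xy)^\omega=(yx)^\omega$;
\item in the dot-depth hierarchy, by $x=y$; by $x^\omega\le x^\omega yx^\omega$; and by Knast's single pseudoidentity;
\item in the group hierarchy, by $x^\omega=1$; by $1\le x^\omega$; and by $(x^\omega y^\omega)^\omega=(y^\omega x^\omega)^\omega$.
\end{itemize}

For the `only if' part, let $\ell\ge3/2$. The Straubing--Th\'erien and group hierarchies are built over varieties of languages. They do not degenerate, since $A^*aA^*$ is not recognized by a group. So Theorem~\ref{thm:general} covers both.

By Lemma~\ref{lem:elementary}, every language recognized by the ordered semigroup $B_2^1$ has the form $K\cap A^+$ with $K\in\cC_{3/2}$. By \eqref{eq:interleave}, it lies in $\mathcal D_\ell$. Hence the pseudovariety attached to $\mathcal D_\ell$ contains $B_2^1$, and Theorem~\ref{thm:brandt} covers the dot-depth hierarchy.
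\end{proof}

\begin{remark}
Pin and Straubing \cite{PS81} proved that $\pC_2$ equals the pseudovariety $\mathsf{PJ}$ generated by the power monoids of finite $\mathcal J$-trivial monoids, and that it is also generated by the monoids of upper triangular Boolean matrices. Thus, $\mathsf{PJ}$ has no finite basis. By contrast, the power monoids of finite groups generate the finitely based pseudovariety of block-groups \cite{Pin95b}.
\end{remark}

\begin{remark}
For the Brandt seed, $M_n^{(h)}$ satisfies $x^2=x^3$ by Proposition~\ref{prop:local}. Hence the pseudovarieties in Theorem~\ref{thm:brandt} cannot be defined in boundedly many variables even relative to the aperiodic ones. In terms of languages, we have shown the following. For all $k$ and $\ell$, there is a star-free language outside $\cC_\ell$ whose preimage under every homomorphism from a free monoid on $k$ letters lies in $\cC_{3/2}$.
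\end{remark}

\begin{remark}
The hypotheses of Theorems~\ref{thm:general} and~\ref{thm:brandt} cannot be omitted. The pseudovariety of aperiodic monoids is defined by $x^{\omega+1}=x^\omega$; it contains $B_2^1$ and gives a degenerate hierarchy. The bound $3/2$ in Theorem~\ref{thm:general} is best possible by Theorem~\ref{thm:classical}.
\end{remark}

\section{Proof of Theorem~\ref{thm:solvable}}
\label{sec:solvable}

Here we use Ka\v{d}ourek's construction itself. Let
\[
\mathbf w_n^{(1)}:=x_1x_2\cdots x_n\,x_1^{-1}x_2^{-1}\cdots x_n^{-1},
\]
and obtain $\mathbf w_n^{(h)}$ from $\mathbf w_n^{(1)}$ by substituting for $x_1,\dots,x_n$ copies of $\mathbf w_n^{(h-1)}$ in pairwise disjoint variables. The term $\mathbf w_n^{(1)}$ is trivial in abelian groups. By induction, all values of $\mathbf w_n^{(h)}$ in a group lie in its $h$-th derived subgroup; compare \cite[Lemma~3.5]{GV23}.

For $n\ge2$ and $h\ge1$, Ka\v{d}ourek \cite{Kad03} constructed a finite inverse semigroup $S_n^{(h)}$, also described in \cite[Section~5]{GV23}, with the following properties.
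\begin{itemize}
\item[(K1)] Each inverse subsemigroup of $S_n^{(h)}$ with fewer than $n$ generators lies in the variety of inverse semigroups generated by $B_2^1$ \cite[Corollary~3.2]{Kad03}.
\item[(K2)] The term $\mathbf w_n^{(h)}$ takes a non-idempotent value in $S_n^{(h)}$.
\end{itemize}
Property (K2) is built into the construction: the generators are the partial injections given by the edges of a simple path labelled by $\mathbf w_n^{(h)}$, and the term carries one end of the path to the other.

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Let $\pC_\ell$ denote the levels over $\pH$, so that $\pC_0=\pH$, and let $h$ bound the derived lengths in $\pH$. The hierarchy does not degenerate, so Theorem~\ref{thm:general} settles $\ell\ge3/2$. It remains to treat $\ell=1/2$ and $\ell=1$.

First, $B_2^1\in\pC_{1/2}$. Indeed, $\pH$ contains a cyclic group of some prime order $p$. Over $A=\{a,b\}$, let $K_i$ be the set of words in which the number of $a$'s minus the number of $b$'s is congruent to $i$ modulo $p$. Considering the longest prefix of a word that can be extended to a word of $(ab)^*$, we see that
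\[
A^*\setminus(ab)^*=K_0bA^*\cup K_1aA^*\cup K_1.
\]
This language has level $1/2$, and its syntactic ordered monoid is $B_2^1$.

Let $M$ be $S_n^{(h)}$ with a new identity adjoined, ordered by the reverse of the natural order. A submonoid of $M$ with fewer than $n$ generators lies in $T\cup\{1\}$ for some inverse subsemigroup $T$ as in (K1). The semigroup $T$ is a homomorphic image of an inverse subsemigroup $R$ of a finite power $(B_2^1)^m$. Then $T\cup\{1\}$ is a homomorphic image of the inverse submonoid $(R\times\{0\})\cup\{1\}$ of $(B_2^1)^{m+1}$. The natural order is compatible with direct products, inverse subsemigroups, and homomorphisms. Hence the submonoid lies in $\pC_{1/2}$.

By Lemma~\ref{lem:rank}, it now suffices to show that $M\notin\pC_1$. Write $\mathbf w_n^{(h)}$ and its formal inverse as products of variables and their inverses. Replace each $x^{-1}$ by $x'(xx')^{\omega-1}$, where $x'$ is a new variable attached to $x$, and call the resulting profinite words $f$ and $g$. In a finite group, $x'(xx')^{\omega-1}$ always evaluates to $x^{-1}$, so $\pH$ satisfies $1=f$ and $1=g$. By Lemma~\ref{lem:pw}, $\pC_{1/2}$ satisfies $1\le f$ and $1\le g$, and therefore
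\[
(fg)^\omega\le(fg)^\omega f\le(fg)^{\omega+1}\le(fg)^{2\omega}=(fg)^\omega.
\]
Hence $\pC_1$ satisfies $(fg)^\omega f=(fg)^\omega$.

Now take an evaluation in $M$ that gives $\mathbf w_n^{(h)}$ a non-idempotent value $s$, as in (K2), and send each $x'$ to the inverse of the value of $x$. Then $f$ and $g$ evaluate to $s$ and $s^{-1}$. The two sides of the last pseudoidentity become $s$ and $ss^{-1}$, which are different.
\end{proof}

\begin{remark}
Theorem~\ref{thm:solvable} applies, for example, to the pseudovariety of all finite abelian groups. For pseudovarieties of groups such as that of all finite solvable groups, Theorem~\ref{thm:general} covers all levels from $3/2$ on, but our arguments do not decide levels $1/2$ and $1$.
\end{remark}

\end{document}
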